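\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\ggo}{\mathfrak{g}}
\newcommand{\kg}{\mathfrak{k}}
\newcommand{\pg}{\mathfrak{p}}
\newcommand{\glg}{\mathfrak{gl}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\unm}{\tfrac{1}{2}}
\newcommand{\unc}{\tfrac{1}{4}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rc}{Rc}
\newcommand{\Lp}{\mathrm{L}_{\pg}}
\newcommand{\Mm}{\mathrm{M}_{\mu_\pg}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[A short proof of the Lauret--Will formula]{A short proof of the Lauret--Will formula for the Lichnerowicz Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

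\begin{document}

\begin{abstract}
Lauret and Will expressed the Lichnerowicz Laplacian on the invariant symmetric $2$-tensors of a compact homogeneous space in terms of structural constants. We observe that each term of the associated quadratic form factors as a product of two differences of eigenvalues, and we read their formula off this factorization. The same identity gives a direct proof that their algebraically defined operator is the Lichnerowicz Laplacian on divergence-free tensors.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

Einstein metrics on a compact manifold $M$ have been studied variationally since Hilbert, as the critical points of the total scalar curvature among metrics of fixed volume. If $\Rc(g)=\rho g$, then the second variation along traceless divergence-free tensors is represented by $\unm(2\rho\,\mathrm{id}-\Delta_L)$, where $\Delta_L$ is the \emph{Lichnerowicz Laplacian} (see \cite[4.64]{Bss}). Deciding whether $g$ is stable thus amounts to comparing the spectrum of $\Delta_L$ with $2\rho$ (see \cite{Kso} and the survey \cite{SchSmm}).

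When $M=G/K$ is homogeneous, with $G$ compact, the $G$-invariant part of this problem is finite dimensional. Let $\ggo=\kg\oplus\pg$ be the reductive decomposition which is orthogonal for a bi-invariant inner product $Q$. It was shown in \cite{PRP,stab} that $\Delta_L$ acts on invariant divergence-free tensors as a certain self-adjoint operator $\Lp$ on $\sym(\pg)$, built from the Lie bracket and its moment map (see \eqref{Lp}).

Let $\pg=\pg_1\oplus\dots\oplus\pg_r$ be a $Q$-orthogonal decomposition, with dimensions $d_k$, projections $I_k$ and structural constants $[ijk]$ (see \S\ref{str-sec}). The following is the main theorem of Lauret and Will \cite{LW}, who used it to find the $G$-stability types of the Einstein metrics on many generalized Wallach spaces and flag manifolds.

\begin{theorem}[{\cite[Theorem 3.1]{LW}}; see Theorem \ref{main}]\label{main-intro}
Let $K\subset H\subset N_G(K)$ be a subgroup for which the $\pg_k$ are invariant, irreducible and pairwise inequivalent, and let $g=x_1Q|_{\pg_1}+\dots+x_rQ|_{\pg_r}$. In the orthonormal basis $\{I_k/\sqrt{d_k}\}$ of $\sym(\pg)^H$, the operator $\Lp$ has entries
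\begin{align*}
[\Lp]_{kk}&=\frac{1}{d_k}\sum_{i,j\ne k}\frac{x_k}{x_ix_j}[ijk]+\frac{1}{d_k}\sum_{i\ne k}\frac{x_i}{x_k^2}[ikk],\\
[\Lp]_{km}&=\frac{1}{\sqrt{d_kd_m}}\sum_i\frac{x_i^2-x_k^2-x_m^2}{x_ix_kx_m}[ikm],\qquad k\ne m.
\end{align*}
\end{theorem}

The proof in \cite{LW} splits the bracket into blocks and tabulates the action on them of one projection (eight cases) and of two projections (fifteen cases). It then adds the eigenvalues of the moment map, computed separately, and cancels terms.

In this paper, we replace that computation by one identity. If $A=\sum a_kI_k$, then
\begin{equation}\label{key-intro}
\la\Lp A,A\ra=\sum_{i,j,l}\frac{x_l}{x_ix_j}[ijl]\,(a_l-a_i)(a_l-a_j).
\end{equation}
This follows at once from the definition of $\Lp$, and the entries in Theorem \ref{main-intro} are its coefficients (see \S\ref{form-sec}). The argument has the following features:
\begin{itemize}
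\item It needs no tables, no eigenvalues of the moment map and no curvature formula.
\item It takes nothing from \cite{PRP,stab,LW} except definitions.
\item It also gives a short derivation of the known relation between $\Lp$ and $\Delta_L$ from the Riemannian definition of $\Delta_L$ (see \S\ref{geo-sec}). This is not needed for Theorem \ref{main-intro}; we include it so that the geometric meaning of the theorem is proved here as well.
\end{itemize}

Besides \cite{LW}, the closest earlier work we know is that of Nikonorov \cite{Nkn}. He differentiated the scalar curvature formula of Wang and Ziller \cite{WZ} twice along diagonal variations of an Einstein metric. The resulting matrix has off-diagonal entries $-\unm\la\Lp I_k,I_m\ra$, while its diagonal involves the Killing form. The use of an eigenbasis, and the squares $(a_l-a_i-a_j)^2$ it produces, already appear there. Theorem \ref{main-intro} could likewise be obtained by differentiating the Ricci eigenvalues, once one has their formula and the identity $d\Rc|_g=\unm\Lp$ of \cite[Lemma 6.1]{PRP}. The naturally reductive case is \cite[Theorem 5.3]{stab}.

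Our contribution is to keep the moment map term in the same sum as these squares, which makes each summand factor. The underlying algebraic identity is known in another context, as a formula for the Nijenhuis torsion (see Remark \ref{nij}).

\section{Preliminaries}\label{preli}

Throughout, $M=G/K$ is a connected homogeneous space with $G$ compact and origin $o$. We fix an $\Ad(G)$-invariant inner product $Q$ on $\ggo$ and identify $T_oM$ with the $Q$-orthogonal complement $\pg$ of $\kg$.

Given a $G$-invariant metric $g$, we write $\la\cdot,\cdot\ra:=g_o$ and denote by $\sym(\pg)$ the space of $\la\cdot,\cdot\ra$-symmetric operators. For $K\subset H\subset N_G(K)$, the group $\Ad(H)$ preserves $\kg$ and hence $\pg$, and $\sym(\pg)^H$ consists of the symmetric operators commuting with it. The $G$-invariant symmetric $2$-tensors are those given at $o$ by $T=\la A\cdot,\cdot\ra$ with $A\in\sym(\pg)^K$.

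\subsection{The operator $\Lp$}\label{Lp-sec}
Let $\mu_\pg(X,Y)$ be the $\pg$-component of $[X,Y]$, for $X,Y\in\pg$. Its coordinates in an orthonormal basis $\{X_\alpha\}$ of $\pg$ are
$$
c_{\alpha\beta\gamma}:=\la\mu_\pg(X_\alpha,X_\beta),X_\gamma\ra .
$$
We endow $\glg(\pg)$ and $\Lambda^2\pg^*\otimes\pg$ with the inner products $\la A,B\ra=\tr AB^t$ and $|\lambda|^2=\sum_{\alpha,\beta,\gamma}\la\lambda(X_\alpha,X_\beta),X_\gamma\ra^2$. The natural representation $\theta$ of $\glg(\pg)$ and the \emph{moment map} $\Mm\in\sym(\pg)$ are given by
$$
\theta(A)\lambda:=A\lambda(\cdot,\cdot)-\lambda(A\cdot,\cdot)-\lambda(\cdot,A\cdot),
\qquad
\la\Mm,A\ra:=\unc\la\theta(A)\mu_\pg,\mu_\pg\ra .
$$
As in \cite[\S2.3]{LW}, $\Lp$ is the self-adjoint operator on $\sym(\pg)$ defined by
\begin{equation}\label{Lp}
\la\Lp A,B\ra:=\unm\la\theta(A)\mu_\pg,\theta(B)\mu_\pg\ra+2\tr\Mm AB .
\end{equation}
Taking $B=A$ and inserting the definition of $\Mm$ gives
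\begin{equation}\label{quad}
\la\Lp A,A\ra=\unm|\theta(A)\mu_\pg|^2+\unm\la\theta(A^2)\mu_\pg,\mu_\pg\ra .
\end{equation}
This quadratic form is invariant under conjugation by any orthogonal map of $\pg$ fixing $\mu_\pg$. Hence $\Lp$ preserves $\sym(\pg)^H$ whenever $\la\cdot,\cdot\ra$ is $\Ad(H)$-invariant, in particular for $H=K$.

\subsection{Structural constants}\label{str-sec}
Let $\pg=\pg_1\oplus\dots\oplus\pg_r$ be a $Q$-orthogonal decomposition into nonzero $\Ad(K)$-invariant subspaces. We set $d_k:=\dim\pg_k$ and let $I_k$ be the projection onto $\pg_k$. The \emph{structural constants} of \cite{WZ} are
$$
[ijk]:=\sum Q([e,e'],e'')^2,
$$
where $e,e',e''$ run through $Q$-orthonormal bases of $\pg_i,\pg_j,\pg_k$, respectively. They are symmetric in $i,j,k$, since $Q([\cdot,\cdot],\cdot)$ is alternating.

We write $g=(x_1,\dots,x_r)$ for the metric $x_1Q|_{\pg_1}+\dots+x_rQ|_{\pg_r}$, where $x_k>0$. Dividing the chosen basis of each $\pg_k$ by $\sqrt{x_k}$ produces a $g$-orthonormal basis $\{X_\alpha\}$ of $\pg$, which we call \emph{adapted}. In such a basis,
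\begin{equation}\label{blocks}
\sum_{X_\alpha\in\pg_i,\;X_\beta\in\pg_j,\;X_\gamma\in\pg_l}c_{\alpha\beta\gamma}^2=\frac{x_l}{x_ix_j}[ijl].
\end{equation}

\section{The matrix of $\Lp$ in terms of structural constants}\label{form-sec}

The operators $I_k$ are pairwise orthogonal and $|I_k|^2=d_k$, so the following statement contains Theorem \ref{main-intro}.

\begin{theorem}\label{main}
For any decomposition as in \S\ref{str-sec} and any $g=(x_1,\dots,x_r)$,
\begin{align}
\la\Lp I_k,I_k\ra&=\sum_{i,j\ne k}\frac{x_k}{x_ix_j}[ijk]+\sum_{i\ne k}\frac{x_i}{x_k^2}[ikk],\label{diag}\\
\la\Lp I_k,I_m\ra&=\sum_i\frac{x_i^2-x_k^2-x_m^2}{x_ix_kx_m}[ikm],\qquad k\ne m.\label{off}
\end{align}
If the $\pg_k$ are invariant, irreducible and pairwise inequivalent under $\Ad(H)$, where $K\subset H\subset N_G(K)$, then $I_1,\dots,I_r$ form a basis of $\sym(\pg)^H$ and $\Lp$ preserves this space.
\end{theorem}

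\begin{remark}
Formulas \eqref{diag} and \eqref{off} do not assume irreducibility, so they also give the version stated in \cite[Remark 3.4]{LW}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A\in\sym(\pg)$ and choose an orthonormal basis with $AX_\alpha=t_\alpha X_\alpha$. Then $\theta(A)$ multiplies the coordinate $c_{\alpha\beta\gamma}$ by $t_\gamma-t_\alpha-t_\beta$, and $\theta(A^2)$ multiplies it by $t_\gamma^2-t_\alpha^2-t_\beta^2$. Since
\begin{equation}\label{factor}
\unm(t_\gamma-t_\alpha-t_\beta)^2+\unm(t_\gamma^2-t_\alpha^2-t_\beta^2)=(t_\gamma-t_\alpha)(t_\gamma-t_\beta),
\end{equation}
formula \eqref{quad} becomes
\begin{equation}\label{key}
\la\Lp A,A\ra=\sum_{\alpha,\beta,\gamma}c_{\alpha\beta\gamma}^2\,(t_\gamma-t_\alpha)(t_\gamma-t_\beta).
\end{equation}
For $A=\sum a_kI_k$ we may use an adapted basis, and \eqref{blocks} turns this into \eqref{key-intro}:
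$$
\la\Lp A,A\ra=\sum_{i,j,l}\frac{x_l}{x_ix_j}[ijl]\,(a_l-a_i)(a_l-a_j).
$$

Take $A=I_k$. The product $(a_l-a_i)(a_l-a_j)$ equals $1$ if $l=k$ and $i,j\ne k$, or if $l\ne k$ and $i=j=k$; otherwise it vanishes. This is \eqref{diag}.

For general $a_k$, the product equals $a_l^2+a_ia_j-a_la_i-a_la_j$. After renaming indices, the last three terms contribute
$$
\sum_{k,m}a_ka_m\sum_i\Big(\frac{x_i}{x_kx_m}-\frac{x_k}{x_ix_m}-\frac{x_m}{x_ix_k}\Big)[ikm].
$$
The inner sum is symmetric in $k$ and $m$, so it equals $\la\Lp I_k,I_m\ra$ for $k\ne m$. This is \eqref{off}.

Finally, under the hypothesis on $H$, Schur's lemma shows that every element of $\sym(\pg)^H$ is scalar on each $\pg_k$. Moreover, $\la\cdot,\cdot\ra$ is $\Ad(H)$-invariant, so $\Lp$ preserves $\sym(\pg)^H$ by \S\ref{Lp-sec}.
\end{proof}

\begin{remark}\label{nij}
Identity \eqref{factor} is the eigenvalue form of the known expression $N_A=\unm\big(\theta(A)^2+\theta(A^2)\big)\mu_\pg$ for the Nijenhuis torsion
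$$
N_A:=A^2\mu_\pg(\cdot,\cdot)-A\mu_\pg(A\cdot,\cdot)-A\mu_\pg(\cdot,A\cdot)+\mu_\pg(A\cdot,A\cdot)
$$
(cf.\ \cite[Proposition 2.3]{KR}). In these terms, \eqref{key} says that $\la\Lp A,A\ra=\la N_A,\mu_\pg\ra$.
\end{remark}

\begin{example}
Suppose that $r=3$ and that $[123]$ is the only nonzero structural constant, as for a generalized Wallach space. With $u:=a_1-a_3$ and $v:=a_2-a_3$, which are coordinates on the traceless operators $A=\sum a_kI_k$, formula \eqref{key-intro} reads
$$
\la\Lp A,A\ra=\frac{2[123]}{x_1x_2x_3}\Big(x_1^2u^2+x_2^2v^2+(x_3^2-x_1^2-x_2^2)uv\Big).
$$
The form in parentheses has discriminant $\big(x_3^2-(x_1+x_2)^2\big)\big(x_3^2-(x_1-x_2)^2\big)$. If $x_3$ is the largest of the $x_k$, the form is therefore positive definite, degenerate or indefinite according as $x_3$ is less than, equal to or greater than $x_1+x_2$. This explains the signs in \cite[Table 2]{LW}, where the Einstein metrics $(1,1,\tfrac54)$, $(1,1,2)$ and $(1,1,\tfrac72)$ have least eigenvalues $\tfrac{13}{30}$, $0$ and $-\tfrac{11}{42}$.
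\end{example}

\section{Relation with the Lichnerowicz Laplacian}\label{geo-sec}

In this section, we compare $\Lp$ with the differential operator $\Delta_L$. Set $R(X,Y):=\nabla^2_{X,Y}-\nabla^2_{Y,X}$. On symmetric $2$-tensors, the divergence and the Lichnerowicz Laplacian are defined by
$$
\delta T:=-\sum_\alpha(\nabla_{X_\alpha}T)(X_\alpha,\cdot),
\qquad
\Delta_LT:=\nabla^*\nabla T+T(\Ric\cdot,\cdot)+T(\cdot,\Ric\cdot)-2\mathring{R}T,
$$
where $\mathring{R}T(X,Y):=\sum_\alpha T(R(X_\alpha,X)Y,X_\alpha)$ (see \cite[1.143]{Bss}).

The next result is known from \cite[Lemma 6.1]{PRP} and \cite[Lemma 4.7]{stab}, by way of the first variation of the Ricci tensor. We prove it instead from \eqref{key} and the classical Weitzenb\"ock argument (cf.\ \cite[Chapter 12]{Bss}, and \cite{Wlc} for a related integral formula).

\begin{theorem}\label{geo}
Let $g$ be any $G$-invariant metric, let $A\in\sym(\pg)^K$, and let $T=\la A\cdot,\cdot\ra$. Then
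\begin{equation}\label{geo-eq}
\la\Delta_LT,T\ra=\la\Lp A,A\ra+2|\delta T|^2 .
\end{equation}
Consequently, $\Delta_LT=\la\Lp A\cdot,\cdot\ra$ whenever $\delta T=0$. This applies to every $A=\sum a_kI_k$ if $g=(x_1,\dots,x_r)$.
\end{theorem}

\begin{proof}
We use subscripts for components in an orthonormal basis. By the Ricci identity,
$$
\sum_\alpha\big(\nabla_\alpha\nabla_\beta T_{\alpha\gamma}-\nabla_\beta\nabla_\alpha T_{\alpha\gamma}\big)
=T(\Ric X_\beta,X_\gamma)-\mathring{R}T(X_\beta,X_\gamma).
$$
Pairing the right side with $T$ gives half of the curvature part of $\la\Delta_LT,T\ra$. Integration by parts over $M$ therefore yields
\begin{equation}\label{weitz}
\la\Delta_LT,T\ra=|\nabla T|^2-2\sum_{\alpha,\beta,\gamma}\nabla_\alpha T_{\beta\gamma}\nabla_\beta T_{\alpha\gamma}+2|\delta T|^2 .
\end{equation}
No integral signs are needed, since all four terms are $G$-invariant functions and hence constant.

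We evaluate at $o$, in an orthonormal basis with $AX_\alpha=t_\alpha X_\alpha$. For $X\in\ggo$, let $X^*$ be the Killing field with flow $\exp(sX)$, and recall that $[X^*,Y^*]=-[X,Y]^*$. Put $\Gamma_{\alpha\beta\gamma}:=\la\nabla_{X_\beta}X_\alpha^*,X_\gamma\ra$. The Killing equation, the vanishing of the torsion and the condition $\mathcal{L}_{X_\alpha^*}T=0$ give, respectively,
\begin{equation}\label{three}
\Gamma_{\alpha\beta\gamma}=-\Gamma_{\alpha\gamma\beta},\qquad
c_{\alpha\beta\gamma}=\Gamma_{\alpha\beta\gamma}-\Gamma_{\beta\alpha\gamma},\qquad
\nabla_\alpha T_{\beta\gamma}=(t_\beta-t_\gamma)\Gamma_{\alpha\beta\gamma}.
\end{equation}
Substituting the second of these into \eqref{key}, we obtain
$$
\la\Lp A,A\ra
=2\sum\Gamma_{\alpha\beta\gamma}^2(t_\gamma-t_\alpha)(t_\gamma-t_\beta)
-2\sum\Gamma_{\alpha\beta\gamma}\Gamma_{\beta\alpha\gamma}(t_\gamma-t_\alpha)(t_\gamma-t_\beta).
$$
Symmetrizing in $\beta$ and $\gamma$ turns the first term into $\sum\Gamma_{\alpha\beta\gamma}^2(t_\beta-t_\gamma)^2=|\nabla T|^2$. By \eqref{three}, the second term is $-2\sum\nabla_\alpha T_{\beta\gamma}\nabla_\beta T_{\alpha\gamma}$. Comparison with \eqref{weitz} proves \eqref{geo-eq}.

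Both $\Delta_L$ and $\Lp$ are self-adjoint and preserve the invariant tensors. Polarizing \eqref{geo-eq} thus shows that they agree on $T$ when $\delta T=0$.

Lastly, \eqref{three} implies that $\Gamma_{\alpha\alpha\gamma}=c_{\gamma\alpha\alpha}$, so $\delta T(X_\gamma)=\sum_\alpha(t_\gamma-t_\alpha)c_{\gamma\alpha\alpha}$. If $g=(x_1,\dots,x_r)$ and $A=\sum a_kI_k$, we may take the basis to be adapted. For $X_\alpha\in\pg_i$ we then have $c_{\gamma\alpha\alpha}=x_iQ([X_\gamma,X_\alpha],X_\alpha)=0$, and hence $\delta T=0$.
\end{proof}

\end{document}
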